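\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A (Bourgain \cite{Bou})}
\newtheorem*{thmB}{Theorem B (Cook \cite{Cook})}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\sh}{\widehat{\sigma}}
\numberwithin{equation}{section}

\begin{document}
\title{Maximal Function Inequalities and Thin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue for thin groups of Bourgain's polynomial ergodic theorem. Let $\mu$ be a finitely supported probability measure on $GL_d(\Z)$ whose support generates a Zariski dense subgroup of a connected semisimple group without compact factors. Let $P$ be any integral polynomial map from $d\times d$ matrices to $\Z^m$. We show that
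\[
A_*f(y)=\sup_{k\geq0}\Big|\sum_g\mu^{*k}(g)f(y-P(g))\Big|
\]
is bounded on $\ell^p(\Z^m)$ in the optimal range $p>1$. No condition is placed on the size of the group or on the degree of $P$. Variational estimates and pointwise ergodic theorems are obtained in the same range. In particular, Stern's diatomic sequence is universally good for the pointwise ergodic theorem on $L^p$, $p>1$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
A central problem of discrete harmonic analysis is to decide which sparse arithmetic sets satisfy a maximal inequality and a pointwise ergodic theorem. The model result concerns the values of a polynomial.

\begin{thmA}
Let $P\in\Z[t]$ and $1<p<\infty$. The maximal function $\sup_N|N^{-1}\sum_{t\leq N}f(y-P(t))|$ is bounded on $\ell^p(\Z)$, and the corresponding ergodic averages of an $L^p$ function converge almost everywhere.
\end{thmA}

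Versions in several variables, with variational estimates, are in \cite{MST,MSZ}. Sets defined by an equation entered the subject with the work of Magyar, Stein, and Wainger \cite{MSW} and Magyar \cite{Mag}. For cones the full range of exponents is known.

\begin{thmB}
Let $\p$ be an integral form of degree $e>1$ in $n$ variables. Suppose that its singular locus has codimension greater than $(e-1)2^e$, and that it has a nonsingular zero over each completion of $\Q$. Then the maximal function of the averages over $\{x\in\Z^n\cap[-N,N]^n:\p(x)=0\}$ is bounded on $\ell^p(\Z^n)$ for $p>1$.
\end{thmB}

These theorems rest on the circle method, which needs either a polynomial parametrization or the full solution set of an equation in many variables. Many natural sets have neither. For example, when $\p$ is quadratic its integral zeros are a union of orbits of $SO_\p(\Z)$, and one may pass to an orbit of a \emph{thin} subgroup, that is, a Zariski dense subgroup of infinite index. Such an orbit is Zariski dense in the cone but can have as few as $N^\eps$ points of size $N$. Apollonian curvatures and continuants with bounded partial quotients come from thin groups and semigroups. We show that the maximal and pointwise theorems hold for orbits of this kind, however thin, and for all their polynomial images.

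Let $\mu$ be a finitely supported probability measure on $GL_d(\Z)$, not necessarily symmetric. Let $\Gamma$ be the group generated by its support and $G$ the Zariski closure of $\Gamma$. Call $\mu$ \emph{admissible} if $G$ is connected, semisimple and nontrivial, and $G(\R)$ has no compact factors. Let $P$ be an $m$-tuple of polynomials with integer coefficients in the entries of a $d\times d$ matrix. For a measure preserving action $T$ of $\Z^m$ on a $\sigma$-finite space $X$, put
\[
A_kf(x)=A_k^Pf(x)=\sum_{g}\mu^{*k}(g)f(T^{P(g)}x),\qquad A_*f=\sup_{k\geq0}|A_kf|.
\]
If $\mu$ is uniform on a finite set, this is the average over all words of length $k$. When $X=\Z^m$ we take $T^zy=y-z$.

\begin{thm}\label{main}
Let $\mu$ be admissible and let $P$ be nonconstant on $G$. Then $A_*$ is bounded on $\ell^p(\Z^m)$ if and only if $p>1$.
\end{thm}

We prove a stronger inequality, which also gives convergence. For a sequence $(a_k)_{k\in I}$ write
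\[
V^r(a_k:k\in I)=\sup_k|a_k|+\sup_{k_0<k_1<\cdots}\Big(\sum_i|a_{k_{i+1}}-a_{k_i}|^r\Big)^{1/r}.
\]

\begin{thm}\label{var}
Let $\mu$ be admissible. There is an integer $h\geq1$, depending only on $\mu$, such that for $1<p<\infty$, $r>2$, $0\leq i<h$ and all $P$, $X$, $T$,
\[
\|V^r(A_{hk+i}f:k\geq0)\|_{L^p(X)}\leq C(\mu,\deg P,p,r)\,\|f\|_{L^p(X)}.
\]
In particular $A_{hk+i}f$ converges almost everywhere as $k\to\infty$. If $T$ is a single totally ergodic transformation of a probability space and $P$ is nonconstant on $G$, then $A_kf\to\int f$ almost everywhere.
\end{thm}

The integer $h$ is the period of the walk in the congruence quotients of $\Gamma$. It equals $1$ if $\mu$ charges the identity.

Theorem \ref{var} gives new sequences for the ordinary Ces\`aro averages. Let $\gamma_0,\dots,\gamma_{b-1}\in GL_d(\Z)$ be such that $b^{-1}\sum\delta_{\gamma_i}$ is admissible, and suppose that $P(\gamma_0g)=P(g)$ identically. For $t\geq0$ with base $b$ expansion $t_1\dots t_k$ put $a(t)=P(\gamma_{t_1}\cdots\gamma_{t_k})$. Leading zeros do not affect this value.

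\begin{cor}\label{digits}
If $1<p<\infty$ and $f\in L^p(X)$, then $N^{-1}\sum_{t<N}f(T^{a(t)}x)$ converges almost everywhere. The associated maximal function is bounded on $L^p(X)$.
\end{cor}

For $\gamma_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\gamma_1=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ the bottom row of the product is $(s(t),s(t+1))$. Here $s$ is Stern's sequence, given by $s(0)=0$, $s(1)=1$, $s(2t)=s(t)$ and $s(2t+1)=s(t)+s(t+1)$. So the corollary applies to $s(t)$ and to every integral polynomial in $s(t)$ and $s(t+1)$.

The theorems also cover continuants over any finite alphabet with at least two letters, after grouping the partial quotients in pairs. They cover the orbits of every finitely generated Zariski dense subgroup of $SO_\p(\Z)$, for $\p$ a nondegenerate indefinite quadratic form in at least three variables. The even part of the Apollonian group is one such subgroup.

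Points are ordered here by word length, as is usual for general groups in the affine sieve \cite{BGS}. Ordering by size is not treated, so Theorem \ref{main} does not formally contain Theorem B. Some hypothesis on $G$ is needed. For the lazy simple random walk on a cyclic hyperbolic subgroup of $SL_2(\Z)$, with $P$ the trace, $A_*$ dominates the maximal function along a lacunary sequence, which is unbounded for every finite $p$ \cite{Be}. Note also that $\Gamma$ does not act on $X$. Thus $A_k$ is not a power of a Markov operator on $X$, and ergodic theorems for actions of $\Gamma$ do not apply.

The closest earlier work known to us concerns mean convergence. Bj\"orklund and Fish \cite{BF} and Bj\"orklund and Bulinski \cite{BB} used the equidistribution of random walks on tori, due to Bourgain, Furman, Lindenstrauss, and Mozes \cite{BFLM} and to Benoist and Quint, to obtain recurrence along linear orbits. For a different family of digitally defined sets, the integer Cantor sets, Brokering Pinilla, Iosevich, and Krause \cite{BIK} recently proved pointwise convergence for $p\geq2$.

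\subsection{Overview}
The proofs of Theorems A and B have three steps.

i) Near a rational $\theta$ the multiplier is approximated by a complete exponential sum times a dilate of a fixed oscillatory integral. Away from rationals of small denominator it is small.

ii) The rationals with denominator dividing a factorial are grouped together. This gives operators which are uniformly bounded on $\ell^p$, by a real variable maximal theorem, and whose successive differences are small on $\ell^2$.

iii) A partial maximal inequality, over a limited range of scales, allows the remaining $\ell^2$ errors to be interpolated.

We keep this plan. The minor arc estimate comes from the theorem of He and de Saxc\'e \cite{HS}, which extends \cite{BFLM}. The difficulty lies on the major arcs. Our measures are not dilates of a fixed measure. The $k$th one is spread over about $\sqrt k$ dyadic scales, and its components grow at different random rates. There is no oscillatory integral to put in i), and no real variable theorem to quote in ii).

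We instead let the walk act on the frequency. A point $\theta+\beta$ follows the finite orbit of $\theta$ until its displacement becomes large, and after that the minor arc estimate applies. So the role of the oscillatory integral is played by the probability that the displacement has not yet escaped. With a suitable smooth definition of escape, this is an average of products of squares of characteristic functions. A construction of Rota \cite{Rota} turns such products into martingales, and this replaces the real variable theorem.

The resulting product formula is accurate enough on $\ell^2$, but not for $p$ near $1$. For step iii) we therefore condition on all but the last few steps of the walk, and prove a square function estimate for each path. This combines the Ionescu--Wainger theorem \cite{IW} with a positivity argument modelled on \cite[Section 7]{Bou} and \cite[Section 8]{Cook}.

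Section 2 states the auxiliary results and Section 3 deduces the theorems from them. Section 4 treats exponential sums and Section 5 the approximation. The main terms are bounded on $\ell^p$ in Section 6 and the errors on $\ell^2$ in Section 7. Section 8 proves the partial maximal inequality.

\section{Preliminary results}

Throughout, $\mu$ is admissible, $1<p<\infty$ and $r>2$. The letters $C$ and $c,\delta$ denote large and small positive constants depending on $\mu$ and $\deg P$. Implied constants may also depend on fixed exponents such as $p,r,\eps$.

Frequencies are row vectors, $\T^n=(\R/\Z)^n$, and $e(z)=e^{2\pi iz}$. Let $\cQ_R$ be the set of points of order at most $R$ in $\T^n$. It is $GL_n(\Z)$-invariant and $R^{-2}$-separated, and has at most $R^{n+1}$ elements. A function on $\R^n$ supported near $0$ is also regarded as a function on $\T^n$.

We use the same letter for a multiplier $M$ and its operator, and write $\|M\|_{\cM_p}$ for its norm on $\ell^p(\Z^n)$ or $L^p(\R^n)$. The best constant in $\|V^r(M_kf:k\in I)\|_p\leq C\|f\|_p$ is denoted by $\|M_k:k\in I\|_{p,r}$.

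\subsection{A linear model}

\begin{lemma}\label{mix}
There is a normal subgroup $H$ of $\Gamma$, of finite index $h$, with the following properties. The support of $\mu$ lies in one coset of $H$. The support of $\mu^{*h}$ generates a Zariski dense subgroup of $G$. For all $q,l\geq1$, the reduction of $\mu^{*hl}$ modulo $q$ is within
\[
O\big(q^C\exp(-cl(\log 2q)^{-C})\big)
\]
of the uniform measure on $H$ mod $q$, in total variation.
\end{lemma}

The coset in question generates $\Gamma/H$, so $h=1$ when $\mu$ charges the identity.

Consider the restrictions to $G$ of the rational polynomials of degree at most $\deg P$, where we may assume $\deg P\geq1$. Under left translation this space splits as $\Q\oplus W$, where $W$ has no nonzero invariant vector. Let $\tau$ be the representation on $W^*$ for which $\tau(g)$ takes evaluation at $x$ to evaluation at $gx$. Let $v\in W^*$ be evaluation at the identity.

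The vectors $\tau(g)v$, $g\in\Gamma$, span $W^*$ by Zariski density, and they have bounded denominators. They therefore generate a $\Gamma$-invariant lattice, which we identify with $\Z^n$. By construction
\begin{equation}\label{lin}
P(g)=P(1)+P_0(\tau(g)v-v)\qquad(g\in\Gamma)
\end{equation}
for a linear map $P_0:\Q^n\to\Q^m$.

Let $g_1,g_2,\dots\in GL_n(\Z)$ be independent with law $\tau_*\mu^{*h}$, and put $S_0=1$ and $S_k=g_1\cdots g_k$. Fix $L\geq2$ with $\|g_1^{\pm1}\|\leq L$ always. Let $\omega_k$ be the law of $S_kv$. Then
\begin{equation}\label{markov}
\wh_k(\xi)=\E\,e(\xi S_kv),\qquad \wh_{k+l}(\xi)=\E\,\wh_l(\xi S_k).
\end{equation}
Our goal is the estimate
\begin{equation}\label{goal}
\|\wh_k:k\geq0\|_{p,r}\lesssim1.
\end{equation}

\subsection{Exponential sums}
If $q\theta=0$ in $\T^n$, let $F(\theta)$ be the mean of $e(\theta gv)$ over $g\in\tau(H)$ mod $q$. This does not depend on the choice of $q$, and $F(\theta g)=F(\theta)$ for $g\in\tau(H)$.

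\begin{lemma}\label{weyl}
{\rm(a)} If $R\geq2$, $k\geq C\log R$ and $\operatorname{dist}(\xi,\cQ_R)>e^{-ck}$, then $|\wh_k(\xi)|\lesssim R^{-c}$.

{\rm(b)} There is a constant $C_1$ such that, for $\theta$ of order $q$,
\[
|\wh_l(\theta)-F(\theta)|\lesssim q^{C_1}\exp(-cl(\log2q)^{-C_1}),\qquad |F(\theta)|\lesssim q^{-c}.
\]
\end{lemma}

\subsection{Continuous estimates}

\begin{lemma}\label{growth}
Uniformly for nonzero $\beta\in\R^n$ and $k,t\geq1$,
\[
\PP\big(|\beta S_k|\leq e^{ck}|\beta|\big)\lesssim e^{-ck},\qquad
\PP\big(e^{-t}\leq|\beta S_k|\leq e^t\big)\lesssim tk^{-1/2}.
\]
\end{lemma}

We fix one value of $c$ which works in Lemmas \ref{weyl} and \ref{growth}.

Call $(w_k)_{k\geq k_0}$ a \emph{Rota sequence} if $w_k=\prod_{i=k_0}^k\widehat{\lambda}_i^{\,2}$ for some symmetric probability measures $\lambda_i$ on $\R^n$. Dilates, shifts of the index, and termwise products of Rota sequences are again Rota sequences.

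\begin{lemma}\label{rota}
Uniformly over Rota sequences and finitely supported coefficients $|a_k|\leq1$, we have on $\R^n$
\[
\|w_k:k\geq k_0\|_{p,r}\lesssim1,\qquad\Big\|\sum_ka_k(w_k-w_{k+1})\Big\|_{\cM_p}\lesssim1.
\]
\end{lemma}

Fix a smooth function $\varphi$, supported in the unit ball, which is the square of the Fourier transform of a symmetric probability measure. Thus $0\leq\varphi\leq1=\varphi(0)$. Define
\[
\phi_k(\beta)=\prod_{i=0}^k\varphi(\beta S_i),\qquad\Phi_k(\beta)=\E\,\phi_k(\beta).
\]
For each path of the walk $(\phi_k)$ is a Rota sequence, and $\Phi_k(\beta)$ is nonincreasing in $k$. Since $\phi_k(\beta)=0$ when $|\beta S_k|>1$, Lemma \ref{growth} gives
\begin{equation}\label{decay}
\Phi_k(\beta)\lesssim e^{-ck}\qquad\text{if }|\beta|>e^{-ck}.
\end{equation}

\subsection{Approximations}
Let $K=2^j$ be large and $I_j=[K,2K]\cap\Z$. For $0<\eps\leq\eps_0:=1/(20(C_1+2))$ put
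\[
D=\exp(K^{\eps/3}),\qquad\rho=\exp(-K^\eps),\qquad l=\lceil K^{(C_1+2)\eps}\rceil .
\]
A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for every $A$, uniformly in the frequency, the index and the path. For fixed $u$ and large $K$, Lemma \ref{weyl}(b) gives
\begin{equation}\label{mixed}
|\wh_l(\theta S_i)-F(\theta)|\leq\rho\qquad(\theta\in\cQ_{D^u},\ i\geq0).
\end{equation}
The next lemma says that paths along which the displacement escapes may be discarded.

\begin{lemma}\label{kill}
Let $k\in I_j$ and $\xi=\theta+\beta$, with $\theta\in\cQ_D$ and $|\beta|\leq\rho$. Then
\[
\wh_k(\xi)-\E\big[\phi_{k-l}(\beta/\rho)^2\,\wh_l(\xi S_{k-l})\big]
\]
is negligible.
\end{lemma}

Let $0\leq\zeta\leq1$ be smooth, equal to $1$ for $|\beta|\leq1/10$, and supported in $|\beta|\leq1/5$. With $Q_j=\lfloor2^{j/2}\rfloor!$ define
\[
\Omega_{k,j}(\xi)=\sum_{Q_j\theta=0}F(\theta)\,\zeta(Q_j(\xi-\theta))\,\Phi_k(\xi-\theta).
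\]
The remaining lemmas hold for all sufficiently large $j$.

\begin{lemma}\label{lp}
$\|\Omega_{k,j}:k\geq0\|_{p,r}\lesssim1$.
\end{lemma}

\begin{lemma}\label{diff}
$\|\Omega_{k,j}-\Omega_{k,j-1}:k\geq2^j\|_{2,r}\lesssim2^{-\delta j}$.
\end{lemma}

\begin{lemma}\label{err}
$\|\wh_k-\Omega_{k,j}:k\in I_j\|_{2,2}\lesssim2^{-\delta j}$.
\end{lemma}

\begin{lemma}\label{partial}
$\|\wh_k:k\in I_j\|_{p,2}\lesssim2^{\eps' j}$ for every $\eps'>0$.
\end{lemma}

\section{Proof of Theorems \ref{main} and \ref{var}}

We first prove \eqref{goal}. Fix a large $j_0$. The indices $k<2^{j_0}$ contribute $O(1)$, and for the others
\[
\wh_k=\Omega_{k,j_0}+\sum_{j>j_0}\1_{k\geq2^j}(\Omega_{k,j}-\Omega_{k,j-1})+\sum_{j\geq j_0}\1_{2^j\leq k<2^{j+1}}(\wh_k-\Omega_{k,j}).
\]
Extending a sequence on an interval by zero multiplies $V^r$ by at most $3$, and $V^r\leq V^2$. The first term is handled by Lemma \ref{lp}. By Lemmas \ref{diff} and \ref{err}, the $j$th term of either sum has $\|\cdot\|_{2,r}$ norm $O(2^{-\delta j})$. By Lemmas \ref{lp} and \ref{partial}, its $\|\cdot\|_{p_0,r}$ norm is $O(2^{\eps'j})$ for every $1<p_0<\infty$ and $\eps'>0$.

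If $p\neq2$, choose $p_0$ so that $p$ lies strictly between $p_0$ and $2$, and then take $\eps'$ small. Interpolation gives bounds which decay geometrically in $j$. This proves \eqref{goal}.

Let $\Lambda$ be the sublattice generated by the vectors $\tau(g)v-v$, $g\in\Gamma$. After translation by $-v$ the measures $\omega_k$ live on $\Lambda$, and \eqref{goal} restricts to $\ell^p(\Lambda)$. By \eqref{lin}, $P_0$ maps $\Lambda$ into $\Z^m$. Calder\'on's transference principle \cite{Cal}, applied to the action $z\mapsto T^{P_0z}$ of $\Lambda$, gives the inequality of Theorem \ref{var} for $i=0$. The other cases follow from
\begin{equation}\label{shift}
A^P_{hk+i}=\sum_\gamma\mu^{*i}(\gamma)A_{hk}^{P(\gamma\,\cdot)}.
\end{equation}
This also proves that $A_*$ is bounded for $p>1$, the case $p=\infty$ being trivial.

We now identify the limits. By Lemma \ref{weyl}, $\wh_k(\xi)$ tends to $F(\xi)$ if $\xi$ is rational and to $0$ otherwise. By \eqref{lin}, the spectral multiplier of $A_{hk}^{P(\gamma\,\cdot)}$ at $\alpha\in\R^m$ is
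\[
e(\alpha P(1)-\xi v)\,\wh_k(\xi\tau(\gamma)),\qquad\xi=\alpha P_0.
\]
It follows that
\begin{equation}\label{coset}
\lim_kA_{hk}^{P(\gamma\,\cdot)}f\ \text{ depends on $\gamma\in\Gamma$ only through }\gamma H.
\end{equation}
This holds on $L^2$ by the spectral theorem, and then on $L^p$ by density.

Suppose that $m=1$ and $P$ is nonconstant on $G$. Then $P_0\neq0$, so the multiplier tends to $0$ at every irrational $\alpha$. If $T$ is totally ergodic, the spectral measure of $f-\int f$ has no rational atoms, and the limit is $\int f$. This completes the proof of Theorem \ref{var}.

Apply the same observation to a nonconstant component of a general $P$, and integrate in $\alpha$. If $f_0$ is the point mass at $0\in\Z^m$, we find that $A_kf_0\to0$ pointwise. But $\|A_kf_0\|_{\ell^1}=1$. By dominated convergence $A_*f_0\notin\ell^1$, which completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{digits}]
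Let $f\geq0$. The average over $sb^k\leq t<(s+1)b^k$ is $A_k^{P(\gamma\,\cdot)}f$, where $\gamma$ is the product attached to the digits of $s$. The case $s=0$ bounds the maximal function by $bA_*f$.

Every coset of $H$ contains a power of $\gamma_0$, and $P(\gamma_0\,\cdot)=P$. By \eqref{shift} and \eqref{coset}, all these block averages converge almost everywhere, as $k\to\infty$, to one function $f^*$. So do the averages over $t<sb^k$, for each $s\geq1$. Given $s_0$, every large $N$ satisfies $sb^k\leq N<(s+1)b^k$ with $s_0\leq s<bs_0$. Hence the upper and lower limits of the averages are within a factor $1+1/s_0$ of $f^*$. Let $s_0\to\infty$.
\end{proof}

\section{Exponential sums}

In this section $p$ denotes a prime, and a bar denotes closure in $\prod_pGL_d(\Z_p)$. We use two facts about a finitely generated subgroup $\Gamma'\leq\Gamma$ which is Zariski dense in $G$.

\smallskip
(i) $\overline{\Gamma'}$ has finite index in $\overline\Gamma$, and for some integer $N$ it contains
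\[
\prod_p\{g\in G(\Z_p):g\equiv1\bmod Np\}.
\]

(ii) For fixed $b$, the Cayley graphs of $\Gamma'$ mod $q$ form an expander family as $q$ runs over the integers divisible by no $p^{b+1}$. In particular their diameters are $O_b(\log2q)$.
\smallskip

Fact (ii) is \cite[Theorem 1]{SG}. Fact (i) is strong approximation, as follows. Let $\iota:\widetilde G\to G$ be the simply connected cover. The group $G(\Q)/\iota\widetilde G(\Q)$ is abelian of finite exponent, so $\iota\widetilde G(\Q)$ meets $\Gamma$ and $\Gamma'$ in subgroups of finite index. Their preimages in $\widetilde G(\Q)$ are finitely generated, Zariski dense and bounded at every prime. By \cite[Theorem 5.4]{Nori} they have compact open closures in the finite adelic points of $\widetilde G$. Finally, $\iota$ is open on $\Q_p$-points, and by Hensel's lemma it maps the level $p$ congruence subgroup onto that of $G$ for all large $p$.

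\begin{proof}[Proof of Lemma \ref{mix}]
Let $\mathcal S$ be the support of $\mu$, and let $\Gamma_j$ be generated by the elements $x^{-1}y$ with $x,y\in\mathcal S^j$. Then $\Gamma_j\subset\Gamma_{j+1}$, and $s^{-1}\Gamma_js\subset\Gamma_{j+1}$ for $s\in\mathcal S$. So the identity components of the Zariski closures of the $\Gamma_j$ stabilize at a normal $\Q$-subgroup $G_0$ of $G$.

The images of the $\Gamma_j$ in $(G/G_0)(\Q)$ are finite. Finite groups of rational matrices of a given size have bounded order, so these images stabilize at a finite group normalized by $\Gamma$. Modulo this group all elements of $\mathcal S$ coincide. Thus the connected semisimple group $G/G_0$ has a Zariski dense virtually cyclic subgroup, and is trivial. Hence $\Gamma_j$ is Zariski dense for large $j$.

By (i) the groups $\overline{\Gamma_j}$ stabilize at an open subgroup of $\overline\Gamma$. It is normal because $s^{-1}\Gamma_js\subset\Gamma_{j+1}$. Let $H$ be its intersection with $\Gamma$, and let $h$ be the index of $H$. Then $\mathcal S$ lies in one coset of $H$, and $\mathcal S^h\subset H$. Fix a large multiple $h'$ of $h$ and put $\Gamma'=\Gamma_{h'}$. This group is Zariski dense, lies in the group generated by $\mathcal S^h$, and has the same reductions as $H$. We claim that, with respect to its given generators,
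\begin{equation}\label{diam}
\operatorname{diam}(\Gamma'\bmod q)\lesssim(\log2q)^C.
\end{equation}

The lemma follows from this. Let $U$ be convolution by $\mu^{*h'}$ on functions of mean zero on $H$ mod $q$. Then $U^*U$ is a symmetric random walk operator which charges each generator of $\Gamma'$. Its spectral gap is therefore $\gtrsim\operatorname{diam}^{-2}$, and $\|U\|\leq1-c(\log2q)^{-C}$. Since the group has at most $q^{d^2}$ elements, the Cauchy--Schwarz inequality gives the stated bound.

We prove \eqref{diam} by the Solovay--Kitaev iteration, used for congruence quotients in \cite{GS}. Let $\g$ be the lattice of integer matrices in the Lie algebra of $G$, with basis $(e_i)$. By semisimplicity we may take the integer $N$ in (i) to satisfy $4\mid N$ and $N\g\subset\sum_i[e_i,\g]$. Put
\[
z=N\prod_{p\mid Nq}p,\qquad\g_z=\g\otimes\prod_{p\mid z}\Z_p.
\]
For $a\geq1$ the exponential maps $z^a\g_z$ onto the elements of $\prod_{p\mid z}G(\Z_p)$ congruent to $1$ modulo $z^a$. By (i) these are limits of elements of $\Gamma'$. Also $\exp X\equiv1+X$ modulo $z^{2a-1}$ for $X\in z^a\g_z$.

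Let $d_b$ be the diameter of $\Gamma'$ mod $z^b$. After multiplication by a word of length at most $d_{2a+1}$, any element of $\Gamma'$ has the form $\exp X$ with $X\in z^{2a+1}\g_z$. Write $X=\sum_{i\leq\dim G}[X_i,Y_i]$ with $X_i,Y_i\in z^a\g_z$. Choose words $x_i,y_i$ of length at most $d_{2a+1}$ which are congruent to $\exp X_i$ and $\exp Y_i$ modulo $z^{2a+1}$. Then
\[
\prod_ix_iy_ix_i^{-1}y_i^{-1}\equiv1+\sum_i[X_i,Y_i]\equiv\exp X\pmod{z^{3a-1}}.
\]
Hence $d_{3a-1}\leq(4\dim G+1)d_{2a+1}$. By (ii), $d_{21}\lesssim\log z$, and iteration gives $d_b\lesssim b^C\log z$. Since $q\mid z^b$ for some $b\lesssim\log2q$, and $\log z\lesssim\log 2q$, we obtain \eqref{diam}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weyl}]
The Zariski closure of the group generated by the steps $g_i$ is connected and semisimple. It acts through a compact group on no nonzero subspace, since it has no compact factors and no nonzero fixed vector. The orbit of $v$ spans $\R^n$. Under these conditions \cite[Theorem 1.1]{HS}, applied to the transposed walk (in its notation $V_0=W_0=0$), states the following. If $0<t<1/2$, $k\geq C\log(1/t)$ and $|\wh_k(\xi)|\geq t$, then $\xi$ is within $e^{-ck}$ of a rational point of denominator at most $t^{-C}$. Taking $t=R^{-1/C}$ gives (a), which is trivial for bounded $R$.

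The entries of $\tau(g)$ are rational polynomials in those of $g$. So $\tau(g)$ mod $q$ is determined by $g$ mod $q_0q$, for a fixed $q_0$, and the first estimate in (b) follows from Lemma \ref{mix}. For the second, apply (a) with $\xi=\theta$ and $R=q-1$, and let $k\to\infty$.
\end{proof}

\section{On the approximation}

We use the following theorems of Furstenberg and Le Page; see \cite[Part A, Chapters III and V]{BL}. Suppose that a finitely supported measure on $SL(V)$, $\dim V\geq2$, generates a strongly irreducible semigroup containing a proximal element. Let $S_k$ be its random walk. Then there are $\lambda,\varsigma>0$ such that the following hold uniformly in unit vectors $\beta$. The event $\log|\beta S_k|\leq k\lambda/2$ has exponentially small probability. The distribution function of $(\log|\beta S_k|-k\lambda)/(\varsigma\sqrt k)$ is within $O(k^{-1/2})$ of the standard normal one.

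\begin{proof}[Proof of Lemma \ref{growth}]
Decompose the space of row vectors into irreducible real representations. The norm of a vector is comparable to the largest norm of a component. So it suffices to treat one summand $V$, which is nontrivial. We reduce to the proximal case.

Let $MAN$ be a minimal parabolic subgroup of the identity component of $G(\R)$. Let $\chi$ be the highest restricted weight of $V^*$. It is nonzero because there are no compact factors. Take a basis of its weight space which is orthonormal for an $M$-invariant inner product, and let $B_0$ be the sum of the squares of these linear forms. The quadratic form $B_0$ is fixed by $MN$ and has weight $2\chi$. Its translates therefore span an irreducible representation $U$ whose highest weight space is $\R B_0$.

Thus $U^*$ is proximal, and it is strongly irreducible because $G$ is connected. Both properties pass to Zariski dense semigroups; see \cite[Chapter 6]{BQ}. Define $\beta^\sharp\in U^*$ by $\beta^\sharp(B)=B(\beta)$. The map $\beta\mapsto\beta^\sharp$ is equivariant and homogeneous of degree two. Its zero set is the intersection of the kernels of the translates of $B_0$. This is a proper invariant subspace, hence zero. So $|\beta^\sharp|\approx|\beta|^2$, and the lemma follows from the results quoted above, applied in $U^*$.
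\end{proof}

\begin{proof}[Proof of Lemma \ref{kill}]
For $0\leq i\leq k-l$ let
\[
d_i=\phi_{i-1}(\beta/\rho)^2-\phi_i(\beta/\rho)^2,
\]
where $\phi_{-1}=1$. These weights are nonnegative with sum $1-\phi_{k-l}(\beta/\rho)^2$, and $d_i$ depends only on $g_1,\dots,g_i$. By \eqref{markov}, the quantity to be estimated is
\[
\sum_{i=0}^{k-l}\E\big[d_i\,\wh_l(\xi S_{k-l})\big]=\sum_{i=0}^{k-l}\E\big[d_i\,\wh_{k-i}(\xi S_i)\big].
\]
If $|\beta S_i|\leq\rho^2$, then $d_i\leq1-\varphi(\beta S_i/\rho)^2\lesssim\rho$.

Suppose instead that $|\beta S_i|>\rho^2$ and $d_i\neq0$. Either $i=0$ or $|\beta S_{i-1}|\leq\rho$, so $|\beta S_i|\leq L\rho$. Now $\theta S_i$ belongs to the $D^{-2}$-separated set $\cQ_D$. Hence
\[
\operatorname{dist}(\xi S_i,\cQ_D)>\rho^2>e^{-cl}.
\]
As $k-i\geq l\geq C\log D$, Lemma \ref{weyl}(a) gives $|\wh_{k-i}(\xi S_i)|\lesssim D^{-c}$. The whole sum is therefore $O(K\rho+D^{-c})$.
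\end{proof}

\section{An $\ell^p$ inequality}

\begin{proof}[Proof of Lemma \ref{rota}]
This is Rota's argument. Let the $Y_i$ be independent with laws $\lambda_i$. On the product of their probability space with $(\R^n,dx)$ put $Z_k=x+\sum_{i\leq k}Y_i$. The $\sigma$-algebras generated by $Z_k,Y_{k+1},Y_{k+2},\dots$ decrease with $k$. By translation invariance and symmetry, the conditional expectations of $f(x)$ with respect to them are
\[
f_k=(f*\lambda_{k_0}*\cdots*\lambda_k)(Z_k).
\]
Integrating $f_k$ over the $Y_i$, with $x$ fixed, gives $(w_kf)(x)$. On any finite range of indices $(f_k)$ is a martingale read backwards. By Minkowski's inequality, the two estimates follow from L\'epingle's variational inequality \cite{Lep} and Burkholder's inequality for martingale transforms.
\end{proof}

We need the sampling principle \cite[Corollary 2.1]{MSW}. Let $M$ be a multiplier supported in $Q^{-1}[-1/2,1/2]^n$, with values in a finite dimensional Banach space $B$. Then the norm of $\sum_{Q\theta=0}M(\xi-\theta)$ from $\ell^p$ to $\ell^p(B)$ is at most $C_n$ times the norm of $M$ from $L^p$ to $L^p(B)$.

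\begin{proof}[Proof of Lemma \ref{lp}]
Write $Q=Q_j$ and $\Omega_{k,j}=W_j\Psi_{k,j}$, where
\begin{align*}
W_j(\xi)&=\sum_{Q\theta=0}F(\theta)\zeta(Q(\xi-\theta)/2),\\
\Psi_{k,j}(\xi)&=\sum_{Q\theta=0}\zeta(Q(\xi-\theta))\Phi_k(\xi-\theta).
\end{align*}
Applying Lemma \ref{rota} to each path and averaging gives $\|\Phi_k:k\geq0\|_{p,r}\lesssim1$ on $\R^n$. The sampling principle, applied to $V^r$ on finite sets of indices, then gives
\begin{equation}\label{Psi}
\|\Psi_{k,j}:k\geq0\|_{p,r}\lesssim1.
\end{equation}
On $\{Q\theta=0\}$ the function $F$ is the Fourier transform of a probability measure $\nu$ on $(\Z/Q\Z)^n$. So the kernel of $W_j$ is $\nu(x\bmod Q)\psi(x/Q)$, for a fixed Schwartz function $\psi$. Summing over each residue class shows that its $\ell^1$ norm is $O(1)$.
\end{proof}

\section{$\ell^2$ estimates}

\begin{proof}[Proof of Lemma \ref{diff}]
Let $W_j'$ be the part of $W_j$ coming from those $\theta$ with $Q_{j-1}\theta\neq0$. These points have order greater than $2^{(j-1)/2}$, so $|W_j'|\lesssim2^{-cj/2}$ by Lemma \ref{weyl}(b). By \eqref{Psi} and Plancherel's theorem, $W_j'\Psi_{k,j}$ satisfies the required bound. What remains of $\Omega_{k,j}-\Omega_{k,j-1}$ is
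\[
\sum_{Q_{j-1}\theta=0}F(\theta)\big(\zeta(Q_j(\xi-\theta))-\zeta(Q_{j-1}(\xi-\theta))\big)\Phi_k(\xi-\theta).
\]
The terms have disjoint supports, on which $|\xi-\theta|\geq1/(10Q_j)>e^{-ck}$. By \eqref{decay} this multiplier is $O(e^{-ck})$, and we sum over $k\geq2^j$.
\end{proof}

For the last two lemmas we use the Rademacher--Menshov inequality, as in \cite{MT}:
\[
V^2(a_k:k\in I_j)\lesssim|a_K|+\sum_{s=0}^j\Big(\sum_{0\leq i<2^{j-s}}|a_{K+2^s(i+1)}-a_{K+2^si}|^2\Big)^{1/2}.
\]
Combined with Plancherel's theorem and with Khintchine's inequality, respectively, it gives
\begin{align}
\|M_k:k\in I_j\|_{2,2}&\lesssim j\sup_\xi V^2(M_k(\xi):k\in I_j),\label{RM2}\\
\|M_k:k\in I_j\|_{p,2}&\lesssim\|M_K\|_{\cM_p}+j\sup_{|a_k|\leq1}\Big\|\sum_{K\leq k<2K}a_k(M_{k+1}-M_k)\Big\|_{\cM_p}.\label{RMp}
\end{align}

\begin{proof}[Proof of Lemma \ref{err}]
Take $\eps=\eps_0$ and $t=K^{1/10}$, so that $l\leq K^{1/20}+1$. For $\beta\in\R^n$ put
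\[
X_k=\max_{i\leq k}|\beta S_i|,\qquad b_k=\PP(e^{-t}\leq X_k\leq e^t).
\]
We first show that
\begin{equation}\label{bk}
\sum_{k\in I_j}b_k^2\lesssim t^2K^{-1/2}=K^{-3/10}.
\end{equation}
We may assume $\beta\neq0$. By Lemma \ref{growth} and the Markov property, outside an event of probability $O(e^{-ct})$ we have $|\beta S_i|\leq|\beta S_k|$ for all $i\leq k-t$. In that case $L^{-t}X_k\leq|\beta S_k|\leq X_k$. The second estimate of Lemma \ref{growth} now gives $b_k\lesssim tK^{-1/2}$.

Next let $k_*$ be the first time at which $|\beta S_k|\geq e^{-t}$, which is almost surely finite. By Lemma \ref{growth} and the strong Markov property,
\[
\sum_kb_k\leq\sum_{i\geq0}\PP(|\beta S_{k_*+i}|\leq e^t)\lesssim t.
\]
These two bounds prove \eqref{bk}.

Let $\mathcal R=\cQ_D\cup\{\theta:Q_j\theta=0\}$. This set is $Q_j^{-2}$-separated, and $Q_j^{-2}>2e^{-cK}$. If $\operatorname{dist}(\xi,\mathcal R)>e^{-cK}$, then $\wh_k(\xi)$ and $\Omega_{k,j}(\xi)$ are negligible, by Lemma \ref{weyl}(a) and \eqref{decay}. Otherwise $\xi=\theta+\beta$ with $|\beta|\leq e^{-cK}$, for a unique $\theta\in\mathcal R$. We claim that, up to negligible errors,
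\begin{equation}\label{two}
\begin{split}
\Omega_{k,j}(\xi)&=\1_{Q_j\theta=0}\,F(\theta)\Phi_k(\beta),\\
\wh_k(\xi)&=\1_{\theta\in\cQ_D}\,F(\theta)\Phi_k(\beta)+O(b_k).
\end{split}
\end{equation}
The first formula follows from \eqref{decay}. The second follows from Lemma \ref{weyl}(a) if $\theta\notin\cQ_D$. If $\theta\in\cQ_D$, then by Lemma \ref{kill} we have to compare the expectations of
\[
\phi_{k-l}(\beta/\rho)^2\,\wh_l(\xi S_{k-l})\qquad\text{and}\qquad F(\theta)\phi_k(\beta).
\]
When $X_k>e^t$ we have $X_{k-l}>e^tL^{-l}>1$, and both vanish. When $X_k<e^{-t}$, both weights are $1-O(Ke^{-t}/\rho)$. In that case \eqref{mixed} also gives
\[
\wh_l(\xi S_{k-l})=\wh_l(\theta S_{k-l})+O(L^le^{-t})=F(\theta)+O(\rho).
\]
The remaining event has probability $b_k$. This proves \eqref{two}.

The two indicator functions in \eqref{two} can differ only if $\theta$ has order greater than $K^{1/2}$, and then $|F(\theta)|\lesssim K^{-c/2}$. Since $\Phi_k(\beta)$ is monotone in $k$ and lies in $[0,1]$, we obtain from \eqref{bk} that
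\[
V^2(\wh_k(\xi)-\Omega_{k,j}(\xi):k\in I_j)\lesssim K^{-c/2}+K^{-3/20}.
\]
Now apply \eqref{RM2}.
\end{proof}

\section{The partial maximal inequality}

It remains to prove Lemma \ref{partial}. We use the Ionescu--Wainger theorem in the form of \cite[Theorem 2.1]{MSZ}. Given $\eta>0$ and a large integer $R$, there is a set $\Sigma$ with $\cQ_R\subset\Sigma\subset\cQ_{\exp(R^\eta)}$ and the following property. If $u$ is a positive even integer and $M$ is supported in $|\beta|\leq\frac12\exp(-R^{2\eta})$, then
\begin{equation}\label{IW}
\Big\|\sum_{\theta\in\Sigma}M(\cdot-\theta)\Big\|_{\cM_u}\lesssim_{u,\eta}(\log R)\|M\|_{\cM_u}.
\end{equation}

Fix an even $u>\max(p,p')$, a small $\eps\leq\eps_0$, and a large $A$, to be chosen in terms of $p$ and $u$. Take an integer $B\geq A/c$, and put $R=K^B$ and $\eta=\eps/(3B)$. Then $\Sigma\subset\cQ_D$, and \eqref{IW} applies to multipliers supported in $|\beta|\leq\rho$.

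Set $J=l^2$ and $\rho_1=\rho L^{-l}$. For each path of the walk and each $i\geq J$ define
\[
w_i(\beta)=\phi_i(\beta/\rho)\,\phi_{i-J}(\beta/\rho_1),\qquad\Pi_i(\xi)=\sum_{\theta\in\Sigma}w_i(\xi-\theta),\qquad\Delta_i=\Pi_i-\Pi_{i+J}.
\]
Then $(w_i)$ is a Rota sequence, and the terms of $\Pi_i$ have disjoint supports. The second factor of $w_i$ ensures that, for every path,
\begin{equation}\label{supp}
|\beta|\leq\rho_1\ \text{ and }\ |\beta S_i|\leq\rho_1\quad\text{on the support of }w_{i'},\ \text{ if }i'\geq i+J.
\end{equation}
Let $\sigma_i$ be the image of $\omega_l$ under the matrix $S_i$. It is a probability measure with $\sh_i(\xi)=\wh_l(\xi S_i)$, and $\sigma_0=\omega_l$ does not depend on the path. Below, $i=k-l$ runs over $I=I_j-l$.

\begin{lemma}\label{approx}
$\wh_k=\E[\sh_i\Pi_i^2]+O(K^{-A})$ uniformly on $\T^n$.
\end{lemma}

\begin{proof}
If $\operatorname{dist}(\xi,\Sigma)>\rho$, then $\Pi_i(\xi)=0$, and $|\wh_k(\xi)|\lesssim R^{-c}\leq K^{-A}$ by Lemma \ref{weyl}(a). Otherwise Lemma \ref{kill} applies. It then suffices to show that $\E|\phi_i(\beta/\rho)-w_i(\beta)|$ is negligible, and we may assume $\beta\neq0$.

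By Lemma \ref{growth}, outside an event of probability $O(e^{-cJ})$ we have $|\beta S_a|\leq e^{-cJ}|\beta S_i|$ for all $a\leq i-J$. If also $\phi_i(\beta/\rho)\neq0$, then $|\beta S_i|\leq\rho$. Hence $1-\phi_{i-J}(\beta/\rho_1)\lesssim KL^le^{-cJ}$, which is negligible.
\end{proof}

In the next two lemmas the path is fixed, and the bounds do not depend on it. Put
\[
\mathcal B_i=\{\theta+\beta:\ \theta\in\cQ_{D^u},\ |\beta|\leq u\rho_1,\ |\beta S_i|\leq u\rho_1\}.
\]

\begin{lemma}\label{freeze}
There is a function $\kappa_i$ on $\Z^n$, with negligible $\ell^1$ norm, such that $\widehat\kappa_i=\sh_i-\sh_0$ on $\mathcal B_i$.
\end{lemma}

\begin{proof}
Let $\zeta_1(\beta)=\zeta(\beta/(10u\rho_1))$ and $\chi(\beta)=\zeta_1(\beta)\zeta_1(\beta S_i)$. The translates of $\chi$ by $\cQ_{D^u}$ have disjoint supports. So
\[
\widehat\kappa_i=(\sh_i-\sh_0)\sum_{\theta\in\cQ_{D^u}}\chi(\cdot-\theta)
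\]
agrees with $\sh_i-\sh_0$ on $\mathcal B_i$. For $a\in\{0,i\}$ we have
\[
\sh_a(\theta+\beta)-F(\theta)=\big(\wh_l(\theta S_a)-F(\theta)\big)+\sum_y\omega_l(y)e(\theta S_ay)\big(e(\beta S_ay)-1\big).
\]
The first term on the right is a constant of size at most $\rho$, by \eqref{mixed}. In the sum $|y|\lesssim L^l$. Therefore the inverse Fourier transform of $(e(\beta y)-1)\zeta_1(\beta)$ has $L^1(\R^n)$ norm $O(\rho_1|y|)=O(\rho)$.

This norm on multipliers is submultiplicative and invariant under linear changes of variable. It follows that $(\sh_i-\sh_0)(\theta+\beta)\chi(\beta)$ is the Fourier transform of a function of $L^1(\R^n)$ norm $O(\rho)$. That function has spectrum in the unit ball, so its restriction to $\Z^n$ has $\ell^1$ norm $O(\rho)$. Summing over $\theta$ gives $\|\kappa_i\|_1\lesssim D^{u(n+1)}\rho$.
\end{proof}

\begin{lemma}\label{square}
Let $f$ be finitely supported and $f_i=\Delta_if$. Then
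\[
\Big\|\Big(\sum_{i\in I}|\sigma_i*f_i|^2\Big)^{1/2}\Big\|_u\lesssim J^{1/2}\Big\|\Big(\sum_{i\in I}|f_i|^2\Big)^{1/2}\Big\|_u.
\]
\end{lemma}

\begin{proof}
It suffices to prove the bound without the factor $J^{1/2}$ when $i$ is restricted to one residue class modulo $J$. With all indices so restricted, put $s=u/2$ and
\[
y_i=|\sigma_i*f_i|^2,\qquad Y=\sum_iy_i,\qquad Y_i=\sum_{i'>i}y_{i'},\qquad U=\sum_i|f_i|^2.
\]
Telescoping gives
\[
Y^s=\sum_i\big((y_i+Y_i)^s-Y_i^s\big)\lesssim\sum_iy_i^s+\sum_iy_iY_i^{s-1}.
\]
Summed over $\Z^n$, the first term is at most $\sum_i\|f_i\|_u^u\leq\|U\|_s^s$.

For the second term, the Cauchy--Schwarz inequality gives $y_i\leq\sigma_i*|f_i|^2$. The function $Y_i^{s-1}$ is a sum of products of $u-2$ factors. Each factor is some $\sigma_{i'}*f_{i'}$ with $i'\geq i+J$, or its conjugate. By \eqref{supp}, the Fourier transform of $Y_i^{s-1}$ is supported in $\mathcal B_i$. Parseval's identity and Lemma \ref{freeze} give
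\[
\langle\sigma_i*|f_i|^2,Y_i^{s-1}\rangle=\langle(\sigma_0+\kappa_i)*|f_i|^2,Y_i^{s-1}\rangle\leq\langle\kappa*|f_i|^2,Y^{s-1}\rangle,
\]
where $\kappa=\sigma_0+\sum_{i'}|\kappa_{i'}|$ has $\ell^1$ norm at most $2$. Since $\kappa$ does not depend on $i$, we may sum in $i$ and apply H\"older's inequality. Altogether
\[
\|Y\|_s^s\lesssim\|U\|_s^s+\|U\|_s\|Y\|_s^{s-1}.
\]
As $\|Y\|_s$ is finite, this implies $\|Y\|_s\lesssim\|U\|_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{partial}]
We have the identity
\[
\Pi_i^2=\Delta_i^2+\Theta_i,\qquad\Theta_i=2\Pi_i\Pi_{i+J}-\Pi_{i+J}^2,
\]
and $\Theta_i$ is supported in $\mathcal B_i$ by \eqref{supp}. Lemmas \ref{approx} and \ref{freeze} therefore give
\begin{equation}\label{Mk}
\wh_k=M_k+O(K^{-A}),\qquad M_k=\E[\sh_i\Delta_i^2]+\sh_0\,\E[\Theta_i].
\end{equation}

Fix a path and coefficients $|a_i|\leq1$. The sum $\sum_{i\in I}a_i(w_i-w_{i+J})$ is a combination of the differences $w_i-w_{i+1}$ with coefficients of size at most $J$. By Lemma \ref{rota} and \eqref{IW}, the operator $\sum a_i\Delta_i$ has norm $O(J\log K)$ on $\ell^u$, and hence on $\ell^{u'}$. By Khintchine's inequality the square function $(\sum|\Delta_if|^2)^{1/2}$ obeys the same bounds. Each $\Delta_i$ is self-adjoint, so Lemma \ref{square} gives
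\begin{align*}
\Big|\Big\langle\sum_ia_i\,\sigma_i*\Delta_i^2f,f'\Big\rangle\Big|
&\leq\Big\|\Big(\sum_i|\sigma_i*\Delta_if|^2\Big)^{1/2}\Big\|_u\Big\|\Big(\sum_i|\Delta_if'|^2\Big)^{1/2}\Big\|_{u'}\\
&\lesssim J^{5/2}(\log K)^2\|f\|_u\|f'\|_{u'}.
\end{align*}

Next, $\Theta_i$ is the sum of the translates by $\Sigma$ of $2w_iw_{i+J}-w_{i+J}^2$. Both $(w_iw_{i+J})$ and $(w_{i+J}^2)$ are Rota sequences. By Lemma \ref{rota} and \eqref{IW}, both $\Theta_i$ and $\sum a_i(\Theta_{i+1}-\Theta_i)$ have $\cM_u$ norm $O(\log K)$. Averaging over paths, we obtain
\begin{equation}\label{Mbound}
\max_{k\in I_j}\|M_k\|_{\cM_u}+\Big\|\sum_{K\leq k<2K}a_k(M_{k+1}-M_k)\Big\|_{\cM_u}\lesssim J^3.
\end{equation}
The same bound holds in $\cM_p$, since $u'<p<u$.

By \eqref{Mk} and \eqref{Mbound}, the difference $\wh_k-M_k$ has norm $O(K^{-A})$ in $\cM_2$ and $O(K)$ in $\cM_u=\cM_{u'}$. Choose $A$ so large that interpolation gives $\|\wh_k-M_k\|_{\cM_p}\lesssim K^{-1}$. Then \eqref{Mbound} holds in $\cM_p$ with $\wh_k$ in place of $M_k$, and \eqref{RMp} yields
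\[
\|\wh_k:k\in I_j\|_{p,2}\lesssim jJ^3\lesssim K^{7(C_1+2)\eps}.
\]
Since $\eps$ may be taken arbitrarily small, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} A. Bellow, \emph{On ``bad universal'' sequences in ergodic theory II}, Lecture Notes in Math. 1033, Springer, 1983.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.

\bibitem{BB} M. Bj\"orklund and K. Bulinski, \emph{Twisted patterns in large subsets of $\Z^N$}, Comment. Math. Helv. 92 (2017).

\bibitem{BF} M. Bj\"orklund and A. Fish, \emph{Characteristic polynomial patterns in difference sets of matrices}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of random matrices with applications to Schr\"odinger operators}, Birkh\"auser, 1985.

\bibitem{Bou} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).

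\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss, and S. Mozes, \emph{Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus}, J. Amer. Math. Soc. 24 (2011).

\bibitem{BGS} J. Bourgain, A. Gamburd, and P. Sarnak, \emph{Affine linear sieve, expanders, and sum-product}, Invent. Math. 179 (2010).

\bibitem{BIK} F. Brokering Pinilla, A. Iosevich, and B. Krause, \emph{Pointwise convergence of ergodic averages along integer Cantor sets}, arXiv:2607.16064.

\bibitem{Cal} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968).

\bibitem{Cook} B. Cook, \emph{Maximal function inequalities and a theorem of Birch}, Israel J. Math. 231 (2019); arXiv:1711.04298.

\bibitem{GS} A. Gamburd and M. Shahshahani, \emph{Uniform diameter bounds for some families of Cayley graphs}, Int. Math. Res. Not. (2004).

\bibitem{HS} W. He and N. de Saxc\'e, \emph{Semisimple random walks on the torus}, Ergodic Theory Dynam. Systems (2025); arXiv:2204.11453.

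\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. 19 (2006).

\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976).

\bibitem{Mag} \'A. Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. 124 (2002).

\bibitem{MSW} \'A. Magyar, E. M. Stein, and S. Wainger, \emph{Discrete analogues in harmonic analysis: spherical averages}, Ann. of Math. 155 (2002).

\bibitem{MST} M. Mirek, E. M. Stein, and B. Trojan, \emph{$\ell^p(\Z^d)$-estimates for discrete operators of Radon type: variational estimates}, Invent. Math. 209 (2017).

\bibitem{MSZ} M. Mirek, E. M. Stein, and P. Zorin-Kranich, \emph{Jump inequalities for translation-invariant operators of Radon type on $\Z^d$}, Adv. Math. 365 (2020); arXiv:1809.03803.

\bibitem{MT} M. Mirek and B. Trojan, \emph{Discrete maximal functions in higher dimensions and applications to ergodic theory}, Amer. J. Math. 138 (2016).

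\bibitem{Nori} M. V. Nori, \emph{On subgroups of $GL_n(\mathbb F_p)$}, Invent. Math. 88 (1987).

\bibitem{Rota} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. 68 (1962).

\bibitem{SG} A. Salehi Golsefidy, \emph{Super-approximation, II: the $p$-adic case and the case of bounded powers of square-free integers}, J. Eur. Math. Soc. 21 (2019); arXiv:1602.00409.

\end{thebibliography}
\end{document}
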